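\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}
\newtheorem{theorem}{Theorem}
\newtheorem{application}[theorem]{Application}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\bX}{\partial\widetilde{X}}

\begin{document}

\title{On topological mixing of the geodesic flow\\ on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charitos, Papadoperakis and Tsapogas
\cite{CPT} on topological mixing of the geodesic flow on quotients of Gromov
hyperbolic CAT(0) spaces. The proof works with distances between orbit points
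instead of stable sets, and it shows that the conditions (U), (C) and (D) of
\cite{CPT} are unnecessary. It also applies to rank one groups.
\end{abstract}

\section{Introduction}

Topological mixing of geodesic flows in non-positive curvature was studied by
Eberlein in \cite{Ebe}, who established it for visibility manifolds all of
whose unit vectors are non-wandering. Charitos and Tsapogas in \cite{CT}
carried his method over to quotients of CAT($-1$) spaces. Charitos,
Papadoperakis and Tsapogas in \cite[Theorem 8]{CPT} then treated quotients
$X=\Xt/\Gamma$, where $\Xt$ is a proper, geodesically complete, Gromov
hyperbolic CAT(0) space whose boundary is connected and coincides with the
limit set of $\Gamma$. They imposed three further conditions, which restrict
the flat strips of $\Xt$:

\begin{description}
\item[(U)] a line which does not project to a closed geodesic bounds no flat
strip;

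\item[(C)] asymptotic lines, suitably parametrized, converge to each other,
unless they are asymptotic to a lift of a closed geodesic which bounds a flat
strip;

\item[(D)] the lifts of closed geodesics which bound no flat strip have a
dense set of endpoint pairs.
\end{description}

\noindent Their proof shows in turn that the flow is transitive, that stable
sets are dense, that some strong stable set is dense, that strong stable sets
of closed geodesics are dense, and that a point-wise form of mixing propagates
along strong stable sets.

Two other approaches are known. Dal'Bo in \cite{Dal} showed that, for
negatively curved manifolds, topological mixing on the non-wandering set is
equivalent to non-arithmeticity of the length spectrum; see \cite{CS} for a
version in non-positive curvature, away from flat strips. For CAT($-1$) spaces
non-arithmeticity holds when the limit set is connected (see \cite{Rob}). This
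route needs the relation between cross-ratios and lengths of closed geodesics,
and again the convergence of asymptotic geodesics. Ricks in \cite{Ric} proved
mixing of the Bowen--Margulis measure for rank one groups with full limit set
on geodesically complete CAT(0) spaces other than trees, provided that this
measure is finite. For infinite measure, mixing only means that correlations
tend to zero (see \cite{Lin}), which does not give topological mixing.

In this work we prove the theorem of \cite{CPT} directly and without (U), (C)
and (D). It is enough to find, for every large $t$, an element
$\gamma\in\Gamma$ with $d(x,\gamma y)$ close to $t$ and with $\gamma y$,
$\gamma^{-1}x$ close to prescribed boundary points. The powers of one
hyperbolic element reach every large distance up to a bounded error. As the
boundary is connected, finitely many further elements of $\Gamma$ suffice to
correct this error. No stable sets, cross-ratios or measures appear,
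transitivity of the flow is not needed, and we never have to join two given
boundary points by a line. This is why flat strips cause no difficulty.

The ingredients have the following sources. Locating a level set of the
Busemann function by connectedness, and controlling it by the Gromov product
(Lemmata \ref{level} and \ref{dense} below), is done for the level $0$ in the
proof of \cite[Proposition 24]{CPT}, which follows \cite{CT} and \cite{Ebe}.
The hyperbolic element plays the part of the closed geodesic in those papers.
Extending the segment $[x,\gamma y]$ to a line is the classical way of passing
from Eberlein's duality to transitivity (see \cite[Ch.~III]{Bal}). Our
contribution is Proposition \ref{distances}, which links these ingredients and
replaces the rest of Eberlein's scheme.

\section{Definitions and Preliminaries}

Let $\Xt$ be a proper CAT(0) space and $\Xb=\Xt\cup\bX$ its compactification
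by the visual boundary. Isometries of $\Xt$ extend to homeomorphisms of $\Xb$.
For $x\in\Xt$ and $z\in\Xb$ we write $r_{x,z}$ for the unique unit speed
segment or ray from $x$ to $z$. Our references for CAT(0) spaces are
\cite{Bal} and \cite{BH}.

\begin{definition}
The space $\Xt$ is geodesically complete if each geodesic segment is contained
in a geodesic line. It is hyperbolic in the sense of Gromov (see
\cite[III.H.1.17]{BH}) if there is $\delta\geq0$ such that, for all
$x,y,z\in\Xt$,
\begin{equation}
d\bigl(r_{x,y}(u),r_{x,z}(u)\bigr)\leq\delta\quad\text{whenever}\quad
0\leq2u\leq d(x,y)+d(x,z)-d(y,z). \label{thin}
\end{equation}
\end{definition}

The \textit{limit set} $\Lambda(\Gamma)$ of a discrete group $\Gamma$ of
isometries is the set of accumulation points in $\bX$ of an orbit $\Gamma x$,
$x\in\Xt$. The group is \textit{non-elementary} if $\Lambda(\Gamma)$ is
infinite.

\medskip
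\noindent\textbf{Standing Assumptions}: $\Xt$ is a proper, geodesically
complete CAT(0) space, $\Gamma$ is a non-elementary discrete group of
isometries which acts freely, and $X=\Xt/\Gamma$. The boundary $\bX$ is
connected and $\Lambda(\Gamma)=\bX$. Except in Section \ref{rankone} we also
assume

\begin{description}
\item[($\Delta$)] $\Xt$ is hyperbolic in the sense of Gromov.
\end{description}

Write $GX$ and $G\Xt$ for the spaces of locally isometric maps from
$\mathbb{R}$ to $X$ and to $\Xt$, with the compact-open topology. On both, the
\textit{geodesic flow} is given by $(t\cdot g)(u)=g(u+t)$. The elements of
$G\Xt$ are globally isometric. The covering $\Xt\rightarrow X$ induces a
continuous, $\Gamma$-invariant surjection $p:G\Xt\rightarrow GX$ which
commutes with the flow.

\begin{definition}
The geodesic flow on $GX$ is topologically mixing if, for any two non-empty
open sets $\mathcal{O},\mathcal{U}\subset GX$, we have
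$t\cdot\mathcal{O}\cap\mathcal{U}\neq\emptyset$ as soon as $|t|$ is large
enough.
\end{definition}

We will prove the following, which is \cite[Theorem 8]{CPT} with (U), (C) and
(D) deleted from the hypotheses.

\begin{theorem}
\label{main}Under the Standing Assumptions, the geodesic flow on $GX$ is
topologically mixing.
\end{theorem}

About the group we need only two basic facts, valid for every non-elementary
discrete group of isometries of a proper hyperbolic geodesic space.

\begin{proposition}
[{see \cite[\S 8.2]{Gro} and \cite[\S 5]{Coo}}]\label{basic}(a) There are
$\phi\in\Gamma$ and $\phi^{+},\phi^{-}\in\Lambda(\Gamma)$ such that
$\phi^{k}z\rightarrow\phi^{+}$ and $\phi^{-k}z\rightarrow\phi^{-}$ as
$k\rightarrow+\infty$, for every $z\in\Xt$. (Any hyperbolic element will do.)

\noindent(b) Every $\Gamma$-orbit in $\Lambda(\Gamma)$ is dense in
$\Lambda(\Gamma)$.
\end{proposition}

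For $x,x'\in\Xt$, the function
\[
\alpha(z,x,x')=d(x',z)-d(x,z)
\]
of $z\in\Xt$ extends continuously to $z\in\Xb$ (see \cite[Ch.~II, \S\S 1--2]{Bal}).
This is the \textit{generalized Busemann function}. It is unchanged when an
isometry is applied to all three variables, and it changes sign when $x$ and
$x'$ are exchanged.

\subsection{Properties of geodesic rays}

If $r,r':[0,T]\rightarrow\Xt$ are geodesics with $r(0)=r'(0)$, then convexity
of the metric (\cite[II.2.2]{BH}) gives
\begin{equation}
d\bigl(r(u),r'(u)\bigr)\leq\frac{u}{T}\,d\bigl(r(T),r'(T)\bigr)
\quad\text{for }0\leq u\leq T. \label{convex}
\end{equation}
For any base point $x\in\Xt$, a basis of open neighborhoods of $\xi\in\bX$ in
$\Xb$ is formed by the sets
\[
N(x,\xi,T,\varepsilon)=\left\{  z\in\Xb\bigm| d(x,z)>T,\ \
d\bigl(r_{x,z}(T),r_{x,\xi}(T)\bigr)<\varepsilon\right\}
\]
with $T,\varepsilon>0$, where $d(x,z)=\infty$ for $z\in\bX$ (see
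\cite[Ch.~II.8]{BH}).

\begin{lemma}
\label{level}Let $x\in\Xt$, $s\in\mathbb{R}$, and let $x_{n}\in\Xt$ converge
to $\xi\in\bX$. If $\omega_{n}\in\bX$ and $\alpha(\omega_{n},x,x_{n})=s$ for
all $n$, then $\omega_{n}\rightarrow\xi$.
\end{lemma}

\begin{proof}
Set $D_{n}=d(x,x_{n})$, so that $D_{n}\rightarrow\infty$. As $z$ tends to
$\omega_{n}$ along $r_{x,\omega_{n}}$, the quantity
$d(x,x_{n})+d(x,z)-d(x_{n},z)$ tends to $D_{n}-s$. For large $n$ we may
therefore apply (\ref{thin}) with $u=D_{n}/3$. By (\ref{convex}), for fixed
$T>0$ and large $n$,
\[
d\bigl(r_{x,x_{n}}(T),r_{x,\omega_{n}}(T)\bigr)\leq3\delta T/D_{n}.
\]
Since $r_{x,x_{n}}(T)\rightarrow r_{x,\xi}(T)$, we get
$r_{x,\omega_{n}}(T)\rightarrow r_{x,\xi}(T)$ for every $T$, that is,
$\omega_{n}\rightarrow\xi$.
\end{proof}

\section{Mixing of the geodesic flow\label{mixing}}

\subsection{Distances between orbit points}

Fix $x\in\Xt$. For $\psi\in\Gamma$ and $z\in\Xb$ set
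$c(\psi,z)=\alpha(z,x,\psi^{-1}x)$. This is a continuous function of $z$, and
it measures how $\psi$ changes the distance from $x$:
\begin{equation}
c(\psi,z)=d(x,\psi z)-d(x,z)\quad\text{for }z\in\Xt. \label{change}
\end{equation}
The next lemma says that this change can be prescribed. It is the only place
where connectedness of $\bX$ is used.

\begin{lemma}
\label{dense}Let $A\subset\Xb$ be an open set meeting $\bX$ and let
$I\subset\mathbb{R}$ be a non-empty open interval. Then
\[
W(A,I)=\left\{  \omega\in\bX\bigm| \psi\omega\in A\text{ and }
c(\psi,\omega)\in I\text{ for some }\psi\in\Gamma\right\}
\]
is open and dense in $\bX$.
\end{lemma}

\begin{proof}
The set is open by continuity. Let $O\subset\bX$ be open and non-empty and let
$s\in I$. By Proposition \ref{basic} there are $\sigma,\tau\in\Gamma$ with
$\sigma\phi^{+}\in A$ and $\tau\phi^{-}\in O$, and the elements
$\psi_{n}=\sigma\phi^{n}\tau^{-1}$ satisfy
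\[
\psi_{n}x\rightarrow\sigma\phi^{+}\quad\text{and}\quad
\psi_{n}^{-1}x\rightarrow\tau\phi^{-}.
\]
At the two ends of a line through $x$ and $\psi_{n}^{-1}x$, the function
$c(\psi_{n},\cdot)$ takes the values $\pm d(x,\psi_{n}^{-1}x)$. Since $\bX$ is
connected, for large $n$ it takes the value $s$ at some $\omega_{n}\in\bX$.
Thus
\[
\alpha(\omega_{n},x,\psi_{n}^{-1}x)=s\quad\text{and, equivalently,}\quad
\alpha(\psi_{n}\omega_{n},x,\psi_{n}x)=-s.
\]
Lemma \ref{level} gives $\omega_{n}\rightarrow\tau\phi^{-}\in O$ and
$\psi_{n}\omega_{n}\rightarrow\sigma\phi^{+}\in A$. Hence
$\omega_{n}\in O\cap W(A,I)$ for large $n$.
\end{proof}

\begin{proposition}
\label{distances}Let $x,y\in\Xt$, $\varepsilon>0$, and let $A,B\subset\Xb$ be
open sets meeting $\bX$. For every sufficiently large $t$ there is
$\gamma\in\Gamma$ with
\[
\gamma y\in A,\qquad\gamma^{-1}x\in B,\qquad
\left\vert d(x,\gamma y)-t\right\vert <\varepsilon.
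\]
\end{proposition}

\begin{proof}
By Proposition \ref{basic}(b), after replacing $\phi$ by a conjugate we have
$\phi^{-}\in B$. Set $L=d(y,\phi y)$ and cover $[0,L]$ by open intervals
$I_{1},\ldots,I_{m}$ of length $\varepsilon$. By Lemma \ref{dense}, the set
$W(A,I_{1})\cap\cdots\cap W(A,I_{m})$ is open and non-empty, so it contains a
point $\omega=\sigma\phi^{+}$ with $\sigma\in\Gamma$. For each $j$ choose
$\psi_{j}\in\Gamma$ with $\psi_{j}\omega\in A$ and
$c(\psi_{j},\omega)\in I_{j}$. Put
\[
z_{k}=\sigma\phi^{k}y,\qquad a_{k}=d(x,z_{k}),\qquad
\gamma_{j,k}=\psi_{j}\sigma\phi^{k}.
\]
As $k\rightarrow+\infty$ we have $z_{k}\rightarrow\omega$ and therefore, using
(\ref{change}) in the last line,
\begin{align*}
\gamma_{j,k}\,y=\psi_{j}z_{k}  &  \longrightarrow\psi_{j}\omega\in A,\\
\gamma_{j,k}^{-1}\,x=\phi^{-k}\bigl(\sigma^{-1}\psi_{j}^{-1}x\bigr)
&  \longrightarrow\phi^{-}\in B,\\
d(x,\gamma_{j,k}\,y)-a_{k}=c(\psi_{j},z_{k})
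&  \longrightarrow c(\psi_{j},\omega)\in I_{j}.
\end{align*}
Choose $k_{0}$ such that the left-hand sides lie in $A$, $B$ and $I_{j}$
respectively, for all $k\geq k_{0}$ and all $j=1,\ldots,m$.

Let $t\geq a_{k_{0}}$. Since $a_{k}\rightarrow\infty$, there is a largest
$k\geq k_{0}$ with $a_{k}\leq t$. Then
\[
0\leq t-a_{k}<a_{k+1}-a_{k}\leq d(z_{k},z_{k+1})=L,
\]
so $t-a_{k}\in I_{j}$ for some $j$. The number $d(x,\gamma_{j,k}\,y)-a_{k}$
lies in the same interval, so $\gamma=\gamma_{j,k}$ has the required
properties.
\end{proof}

\subsection{Proof of topological mixing}

\begin{proof}
[Proof of Theorem \ref{main}]Let $\mathcal{O},\mathcal{U}\subset GX$ be open
and non-empty, and pick $f\in p^{-1}(\mathcal{O})$ and
$h\in p^{-1}(\mathcal{U})$. Choose $K,\varepsilon>0$ so that every line which
is point-wise $2\varepsilon$-close to $f$ (resp.\ $h$) on $[-K,K]$ projects
into $\mathcal{O}$ (resp.\ $\mathcal{U}$). Set $x=f(-K)$, $y=h(K)$ and
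\[
A=N\bigl(x,f(+\infty),2K,\varepsilon\bigr),\qquad
B=N\bigl(y,h(-\infty),2K,\varepsilon\bigr).
\]
For every sufficiently large $t$, Proposition \ref{distances} provides
$\gamma\in\Gamma$ with $\gamma y\in A$, $\gamma^{-1}x\in B$ and
$d(x,\gamma y)=t'+2K$, where $|t'-t|<\varepsilon$. Extend the segment
$[x,\gamma y]$ to a line $g$ with $g(-K)=x$ and $g(t'+K)=\gamma y$. The line
$g'=\gamma^{-1}(t'\cdot g)$ then satisfies $g'(K)=y$ and
$g'(-t'-K)=\gamma^{-1}x$. By the definition of $A$ and $B$,
\begin{align*}
g(-K)  &  =f(-K), & d\bigl(g(K),f(K)\bigr)  &  <\varepsilon,\\
g'(K)  &  =h(K), & d\bigl(g'(-K),h(-K)\bigr)  &  <\varepsilon.
\end{align*}
By (\ref{convex}), $g$ is $\varepsilon$-close to $f$ and $g'$ is
$\varepsilon$-close to $h$ on all of $[-K,K]$. Hence
$\gamma^{-1}(t\cdot g)=(t-t')\cdot g'$ is $2\varepsilon$-close to $h$ on
$[-K,K]$. It follows that $p(g)\in\mathcal{O}$ and
$t\cdot p(g)\in\mathcal{U}$.

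Thus $t\cdot\mathcal{O}\cap\mathcal{U}\neq\emptyset$ for all large $t$.
Exchanging $\mathcal{O}$ and $\mathcal{U}$ gives the same conclusion when $-t$
is large.
\end{proof}

\section{Examples and Applications}

\subsection{Spaces with many flat strips}

Connectedness of the boundary cannot be omitted from Theorem \ref{main}. A
wedge of two circles of length $1$ satisfies all the other assumptions, but a
geodesic which is near the vertex at time $0$ is near it again only at times
close to integers. On the other hand, the removal of (U), (C) and (D) leaves
nothing to check about flat strips.

\begin{application}
\label{covers}Let $X_{0}$ be a compact, locally CAT(0) geodesic space whose
universal cover is geodesically complete and whose fundamental group is
non-elementary hyperbolic with connected boundary. Let $X$ be $X_{0}$ or any
connected regular cover of $X_{0}$ other than the universal one. Then the
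geodesic flow on $GX$ is topologically mixing.
\end{application}

\begin{proof}
The space $\Xt$ is proper and quasi-isometric to $\pi_{1}(X_{0})$, hence
hyperbolic with infinite connected boundary, and $\pi_{1}(X_{0})$ has full
limit set. The subgroup $\Gamma=\pi_{1}(X)$ is non-trivial and acts freely, so
it is infinite, because finite groups of isometries of $\Xt$ have fixed
points. As it is normal, the non-empty closed set $\Lambda(\Gamma)$ is
$\pi_{1}(X_{0})$-invariant. Proposition \ref{basic}(b) for $\pi_{1}(X_{0})$
gives $\Lambda(\Gamma)=\bX$, and Theorem \ref{main} applies.
\end{proof}

For example, let $M$ be a compact hyperbolic $3$-manifold with non-empty
totally geodesic boundary $\Sigma$, and form $X_{0}$ by attaching a copy of
$M$ to each end of the metric product $\Sigma\times\lbrack0,1]$. This space is
locally CAT(0) by \cite[II.11.6]{BH}. It is homeomorphic to the double of $M$,
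a closed hyperbolic manifold, so it is geodesically complete by
\cite[II.5.12]{BH} and the boundary of its fundamental group is a $2$-sphere.
Application \ref{covers} applies, although (U) fails: every geodesic of
$\Sigma$, closed or not, lifts to a line bounding a flat strip.

\subsection{Rank one groups\label{rankone}}

An isometry has \textit{rank one} if it translates a line, called an axis,
which bounds no flat half-plane. The proof above also works for groups
containing such an isometry, which is the setting of \cite{Ric}, with no
assumption on the Bowen--Margulis measure.

\begin{theorem}
Theorem \ref{main} remains true if ($\Delta$) is replaced by the assumption
that $\Gamma$ contains a rank one isometry $\phi$ and fixes no point of $\bX$.
\end{theorem}

\begin{proof}
Section \ref{mixing} uses ($\Delta$) only through Proposition \ref{basic} and
through Lemma \ref{level} for $\xi\in\Gamma\phi^{+}\cup\Gamma\phi^{-}$.
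Proposition \ref{basic}(a) holds with $\phi^{\pm}$ the ends of an axis of
$\phi$. Part (b) is \cite[Theorem 1.1(1)]{Ham}, which applies to any group of
isometries of a proper CAT(0) space with a rank one element, more than two
limit points and no fixed point at infinity.

For Lemma \ref{level} we use the following consequence of \cite[Ch.~III,
Lemmata 3.1 and 3.3]{Bal}: if $\xi$ is an end of an axis of a rank one
isometry and $\omega\in\bX\setminus\{\xi\}$, then $\xi$ and $\omega$ have
neighborhoods in $\Xb$ such that all geodesics from one to the other meet a
fixed bounded set. If the lemma failed for such a point $\xi$, we would have
$\omega_{n}\rightarrow\omega\neq\xi$ along a subsequence. For large $n$ in
this subsequence, the ray from $x_{n}$ to $\omega_{n}$ would contain a point
$q_{n}$ of the bounded set, and
\[
s=\alpha(\omega_{n},x,x_{n})=\alpha(\omega_{n},x,q_{n})+d(q_{n},x_{n})
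\geq d(q_{n},x_{n})-d(x,q_{n})\longrightarrow\infty,
\]
which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal}W. Ballmann, \textit{Lectures on spaces of nonpositive
curvature}, DMV Seminar 25, Birkh\"{a}user, 1995.

\bibitem{BH}M. R. Bridson and A. Haefliger, \textit{Metric spaces of
non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CPT}Ch. Charitos, I. Papadoperakis and G. Tsapogas, \textit{On the
geodesic flow on CAT(0) spaces}, arXiv:1509.05741.

\bibitem{CT}Ch. Charitos and G. Tsapogas, \textit{Topological mixing in
CAT($-1$) metric spaces}, arXiv:math/9903015.

\bibitem{Coo}M. Coornaert, \textit{Mesures de Patterson--Sullivan sur le bord
d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993),
241--270.

\bibitem{CS}Y. Coud\`{e}ne and B. Schapira, \textit{Generic measures for
geodesic flows on nonpositively curved manifolds}, J. \'{E}c. polytech. Math.
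1 (2014), 387--408.

\bibitem{Dal}F. Dal'Bo, \textit{Topologie du feuilletage fortement stable},
Ann. Inst. Fourier 50 (2000), 981--993.

\bibitem{Ebe}P. Eberlein, \textit{Geodesic flows on negatively curved
manifolds. II}, Trans. Amer. Math. Soc. 178 (1973), 57--82.

\bibitem{Gro}M. Gromov, \textit{Hyperbolic groups}, in: Essays in group
theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{Ham}U. Hamenst\"{a}dt, \textit{Rank-one isometries of proper
CAT(0)-spaces}, Contemp. Math. 501 (2009), 43--59; arXiv:0810.3794.

\bibitem{Lin}G. Link, \textit{Equidistribution and counting of orbit points
for discrete rank one isometry groups of Hadamard spaces}, arXiv:1808.03223.

\bibitem{Ric}R. Ricks, \textit{Flat strips, Bowen--Margulis measures, and
mixing of the geodesic flow for rank one CAT(0) spaces}, Ergodic Theory Dynam.
Systems 37 (2017), 939--970; arXiv:1410.3921.

\bibitem{Rob}T. Roblin, \textit{Ergodicit\'{e} et \'{e}quidistribution en
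courbure n\'{e}gative}, M\'{e}m. Soc. Math. Fr. 95 (2003).

\end{thebibliography}

\end{document}
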